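\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cC}{\mathcal{C}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\title{A Short Proof of the Spreading Theorem for the City-Road Model on the One-Dimensional Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The city-road model couples logistic equations at the vertices of $\Z$ with heat equations on the edges. Faye, Roquejoffre and Zhao showed that its solutions with compactly supported data spread at the linear speed $c_*$. We give a short, self-contained proof of this theorem which uses only the maximum principle and explicit real exponentials. The lower estimate comes from a combination of three exponentials with different speeds, which is compared with the solution on one time interval of fixed length. No complex exponent, truncated subsolution, moving boundary or compactness of solutions is needed.
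\end{abstract}

\section{Introduction}

A population living on a transport network may reproduce at the nodes and merely travel along the links. It is then natural to ask how fast it invades the network, and whether this speed can be computed from the dynamics at low density. Faye, Roquejoffre and Zhao \cite{FRZ} answered these questions for an infinite chain of identical cities joined by identical roads. Our purpose is to give an elementary proof of their main result.

Let $\rho_j(t)$ be the density in city $j\in\Z$, and let $v_j(t,x)$ be the density on the road from city $j$ to city $j+1$. After a change of scale the roads have length one. Given $d,\alpha,\beta>0$, the model of \cite{FRZ} is
\begin{equation}\label{eq}
\forall t>0,~j\in\Z,\quad
\begin{cases}
\partial_t v_j(t,x)=d\partial_x^2v_j(t,x),\quad x\in(0,1),\\
\rho_j'(t)=f(\rho_j(t))+\alpha\left(v_j(t,0)+v_{j-1}(t,1)\right)-2\beta\rho_j(t),
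\end{cases}
\end{equation}
with the exchange conditions
\begin{equation}\label{bd}
\forall t>0,~j\in\Z,\quad
\begin{cases}
-d\partial_xv_j(t,0)+\alpha v_j(t,0)=\beta\rho_j(t),\\
d\partial_xv_j(t,1)+\alpha v_j(t,1)=\beta\rho_{j+1}(t).
\end{cases}
\end{equation}
The reaction term is of Fisher-KPP type:
\begin{equation}\tag{H}
f\in\mathscr{C}^1([0,1]),\quad f(0)=f(1)=0,\quad 0<f(s)\leq f'(0)s\ \text{ for } s\in(0,1),
\end{equation}
and it is extended linearly outside $[0,1]$. The further condition $f'(1)<0$ of \cite{FRZ} plays no role below.

The spreading theorem \cite[Theorem 4]{FRZ}, restated as Theorem~\ref{thm}, concerns nontrivial compactly supported data lying between $(0,0)$ and $(\beta/\alpha,1)$. It says that the solution tends to $(0,0)$ in $|j|\geq ct$ when $c>c_*$, and to $(\beta/\alpha,1)$ in $|j|\leq ct$ when $c<c_*$. Here $c_*$ is the least speed of the positive exponential solutions of the linearized system. The proof given here has three parts and uses no result of \cite{FRZ}.

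\paragraph{Comparison.} Section~\ref{secCP} states a comparison principle and the positivity of solutions. Both are proved in Appendix~\ref{app}. The comparison principle only asks for a one-sided bound, so it applies directly to subsolutions that change sign and are unbounded from below.

\paragraph{Exponential solutions.} In Section~\ref{secEXP} we write down the exponentials $\ee^{\lambda t-\mu j}(V(x),1)$ that satisfy the equations on the roads. Each of them solves the city equation for some linear growth rate. Subtracting exponentials of higher growth rate from one of lower growth rate gives a subsolution, as long as the result stays small.

\paragraph{Asymptotic spreading.} Section~\ref{secAS} contains the key step, Proposition~\ref{propstep}. We take an exponential slightly faster than $c_*$, and subtract a steeper one and a flatter one. The result is initially positive on finitely many sites only. It shows that a small lower bound $\epsilon$ on these sites produces the same bound $\epsilon$, a time $T$ later, at a site lying at least $cT$ ahead of all of them. Induction then gives the bound $\epsilon$ in a whole cone. A second combination of three exponentials raises $\epsilon$ to any level below $1$.

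\medskip

The upper estimate is the usual comparison with an exponential, as in \cite{FRZ}, so the simplification concerns the lower estimate. In \cite{FRZ} it follows the method used for the field-road model in \cite{BRR}. Complex roots of the dispersion relation are found by Rouch\'e's theorem, near a minimum that may be degenerate. The real parts of the corresponding solutions are truncated, which requires a study of their phase along the roads and a verification in seven cases. The proof ends with a comparison principle between moving boundaries, parabolic estimates and a passage to entire solutions. Complex exponents also appear in recent work on related graphs \cite{Hu}. We know of no other proof written for \eqref{eq}--\eqref{bd}. One could try to apply the general theory of monotone systems \cite{W82,W02,LZ}, but the work would then lie in the abstract theorems and in the verification of their hypotheses.

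Several of our ingredients have antecedents. Iterating a map over a fixed time step is the basis of Weinberger's method \cite{W82}. The difference of two exponentials is a classical subsolution in the construction of traveling waves \cite{Diekmann}, and Nadin and Rossi \cite{NR} glue together subsolutions with nearby decay rates. The closest construction is due to Xu, Li and Ruan \cite{XLR,XLR2}, who treat nonlocal equations with lower solutions of the form
\[
\max\left\{0,Az-Bz^{1+\delta}-Dz^{1-\delta}\right\},\qquad z=\ee^{-\mu(x-ct)}.
\]
Their three terms move at a common speed and form a rigid profile. Ours move at different speeds and each solves a linear problem exactly. The profile is then useful for a finite time only, but the subsolution inequality takes one line. Finally, controlling the two tails of one exponential by two neighboring exponentials is the device behind the lower bound in the G\"artner--Ellis theorem \cite[Section 2.3]{DZ}, although we use no probability.

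\section{The Cauchy problem}\label{secCP}

As in \cite{FRZ}, a classical solution is one for which $\rho_j\in\mathscr{C}^1([0,+\infty))$ and
\[
v_j\in\mathscr{C}^0([0,+\infty)\times[0,1]),\quad
\partial_xv_j\in\mathscr{C}^0((0,+\infty)\times[0,1]),\quad
\partial_tv_j,\partial_x^2v_j\in\mathscr{C}^0((0,+\infty)\times(0,1)).
\]
The spreading theorem is a statement about a given bounded classical solution. Existence is a separate matter, treated in \cite[Theorem 1]{FRZ}, and we never need to solve an auxiliary Cauchy problem.

Set $u_j:=\frac{\alpha}{\beta}v_j$, $U_j(t):=(u_j(t,\cdot),\rho_j(t))$ and
\[
(\cC U)_j(t):=\rho_j'(t)-\beta\left(u_j(t,0)+u_{j-1}(t,1)-2\rho_j(t)\right).
\]
System \eqref{eq}--\eqref{bd} splits into the linear road equations
\begin{equation}\label{road}
\begin{cases}
\partial_tu_j=d\partial_x^2u_j,\quad x\in(0,1),\\
-d\partial_xu_j(t,0)+\alpha u_j(t,0)=\alpha\rho_j(t),\\
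d\partial_xu_j(t,1)+\alpha u_j(t,1)=\alpha\rho_{j+1}(t),
\end{cases}
\end{equation}
and the city equation
\begin{equation}\label{city}
(\cC U)_j=f(\rho_j).
\end{equation}
Inequalities between pairs are meant componentwise and for all $x\in[0,1]$, and a number $a$ is identified with the pair $(a,a)$. Thus $0$ and $1$ are solutions. The system is invariant under translations in $t$ and in $j$.

A subsolution on $[0,T]$ has the regularity above and satisfies \eqref{road}--\eqref{city}, for $0<t\leq T$ and $j\in\Z$, with $\leq$ in place of each equality. A supersolution satisfies them with $\geq$.

\begin{proposition}\label{propCP}
Let $f:\R\to\R$ be any globally Lipschitz function. Let $\underline U$ be a subsolution and $\overline U$ a supersolution on $[0,T]$, such that $\underline U-\overline U$ is bounded from above on $[0,T]\times\Z$. If $\underline U(0)\leq\overline U(0)$, then $\underline U(t)\leq\overline U(t)$ for all $t\in[0,T]$.
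\end{proposition}

In particular, bounded solutions are determined by their initial data.

\begin{proposition}\label{proppos}
Let $U$ be a bounded classical solution with $0\leq U(0)\leq1$ and $U(0)\not\equiv0$. Then $0<U_j(t)\leq1$ for all $t>0$ and $j\in\Z$.
\end{proposition}

Such a solution does not depend on the values of $f$ outside $[0,1]$. In Sections~\ref{secEXP} and~\ref{secAS} we therefore \emph{redefine $f$ to be zero outside $[0,1]$}. It remains globally Lipschitz, and $f(s)\leq f'(0)s$ for all $s\geq0$.

\section{Exponential solutions and linear spreading speed}\label{secEXP}

\subsection{The dispersion relation}

For $\lambda>0$, put $k:=\sqrt{\lambda/d}$ and
\[
P_\lambda(x):=\frac{\alpha\left(dk\cosh(kx)+\alpha\sinh(kx)\right)}{(\alpha^2+d^2k^2)\sinh k+2\alpha dk\cosh k}>0,\quad x\in[0,1].
\]
This function satisfies
\[
dP_\lambda''=\lambda P_\lambda,\qquad -dP_\lambda'(0)+\alpha P_\lambda(0)=0,\qquad dP_\lambda'(1)+\alpha P_\lambda(1)=\alpha.
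\]
Hence, for every $\mu\in\R$, the positive exponential
\[
E_j^{\lambda,\mu}(t):=\ee^{\lambda t-\mu j}\left(V_{\lambda,\mu},1\right),\qquad V_{\lambda,\mu}(x):=P_\lambda(1-x)+\ee^{-\mu}P_\lambda(x),
\]
solves the road equations \eqref{road}. At the cities it satisfies
\begin{equation}\label{R}
(\cC E^{\lambda,\mu})_j(t)=R(\lambda,\mu)\,\ee^{\lambda t-\mu j},\qquad
R(\lambda,\mu):=\lambda+2\beta\left(1-P_\lambda(1)-P_\lambda(0)\cosh\mu\right).
\end{equation}
The growth rate $R$ is even in $\mu$ and strictly decreasing in $|\mu|$. For $\mu=0$, the half-angle formulas give
\begin{equation}\label{mu0}
V_{\lambda,0}(x)=\frac{\alpha\cosh\left(k(x-\frac12)\right)}{\alpha\cosh\frac k2+dk\sinh\frac k2}\leq1,\qquad
R(\lambda,0)=\lambda+\frac{2\beta dk\tanh\frac k2}{\alpha+dk\tanh\frac k2}.
\end{equation}
So $R(\lambda,0)$ increases from $0$ to $+\infty$ with $\lambda$, and $V_{\lambda,0}\to1$ uniformly as $\lambda\to0$.

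The exponential $E^{\lambda,\mu}$ solves the system linearized at $0$ when $R(\lambda,\mu)=f'(0)$, that is, when
\[
\cosh\mu=y(\lambda):=\frac{\lambda+2\beta-f'(0)-2\beta P_\lambda(1)}{2\beta P_\lambda(0)}.
\]
Let $\lambda_0>0$ be the unique root of $R(\lambda_0,0)=f'(0)$. Then $y(\lambda_0)=1$, and $y(\lambda)>1$ exactly when $\lambda>\lambda_0$. The function $\mu(\lambda):=\operatorname{arccosh}y(\lambda)$ is thus smooth and positive on $(\lambda_0,+\infty)$, and it tends to $0$ at $\lambda_0$. As $\lambda\to+\infty$ we have $y(\lambda)=O(k^3\ee^k)$, so $\mu(\lambda)=O(\sqrt\lambda)$. Consequently $\lambda/\mu(\lambda)$ tends to $+\infty$ at both ends of $(\lambda_0,+\infty)$, and we may define
\begin{equation}\label{cstar}
c_*:=\min_{\lambda>\lambda_0}\frac{\lambda}{\mu(\lambda)}>0.
\end{equation}
Inserting the values of $P_\lambda(0)$ and $P_\lambda(1)$ shows that $y$ is the function so named in \cite[Section 4]{FRZ}. Hence $c_*$ is the speed defined there. We denote by $\lambda_*$ the \emph{smallest} minimizer in \eqref{cstar} and set $\mu_*:=\mu(\lambda_*)$, so that $\lambda_*=c_*\mu_*$.

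\subsection{Subsolutions made of exponentials}

We first select two more pairs of exponents.

\begin{proposition}\label{propexp}
For each $c\in(0,c_*)$ there exist $0<\lambda_1<\lambda_2<\lambda_*$ and $0<\mu_1<\mu_2<\mu_*$ such that $0<R(\lambda_2,\mu_2)<f'(0)=R(\lambda_1,\mu_1)$ and
\[
\gamma:=\lambda_2-c_*\mu_2>0,\qquad \delta:=\lambda_2-\lambda_1-c(\mu_2-\mu_1)>0.
\]
\end{proposition}

\begin{proof}
The derivative of $\lambda/\mu(\lambda)$ vanishes at $\lambda_*$, which means that $\mu'(\lambda_*)=1/c_*$. So there is $\lambda_1\in(\lambda_0,\lambda_*)$ with $0<\mu'<1/c$ on $[\lambda_1,\lambda_*]$. Set $\mu_1:=\mu(\lambda_1)$ and fix any $\lambda_2\in(\lambda_1,\lambda_*)$. The choice $\mu_2=\mu(\lambda_2)$ gives $\mu_1<\mu_2<\mu_*$ and $\delta>0$. It also gives $\gamma>0$, because $\lambda_2$ is not a minimizer. Increasing $\mu_2$ slightly preserves these strict inequalities and brings $R(\lambda_2,\mu_2)$ slightly below $f'(0)$.
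\end{proof}

The next observation supplies all the subsolutions we need.

\begin{proposition}\label{propsub}
Let $r:=R(\lambda,\mu)\in[0,f'(0)]$, and let $\theta>0$ be such that $f(s)\geq rs$ on $[0,\theta]$. Let $W=aE^{\lambda,\mu}-F$, where $a>0$ and $F$ is a finite sum of positive multiples of exponentials with growth rate $f'(0)$. If $W\leq\theta$ on $[0,T]\times\Z$, then $W$ is a subsolution on $[0,T]$.
\end{proposition}

\begin{proof}
By linearity, $W$ solves \eqref{road}. Let $p,q\geq0$ be the city components of $aE^{\lambda,\mu}$ and $F$. Since $f=0$ on $(-\infty,0)$, the inequality $f(s)\geq rs$ holds for all $s\leq\theta$. Therefore \eqref{R} gives
\[
\cC W=rp-f'(0)q\leq r(p-q)\leq f(p-q).\qedhere
\]
\end{proof}

\section{Asymptotic spreading}\label{secAS}

We can now state and prove the spreading theorem of \cite{FRZ}.

\begin{theorem}\label{thm}
Assume \textup{(H)} and let $c_*$ be given by \eqref{cstar}. Let $(v_j,\rho_j)_{j\in\Z}$ be a bounded classical solution of \eqref{eq}--\eqref{bd}. Suppose that its initial datum is not identically zero, vanishes for all but finitely many $j$, and satisfies $0\leq v_j(0,\cdot)\leq\beta/\alpha$ and $0\leq\rho_j(0)\leq1$ for all $j$. Then:
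\begin{itemize}
\item[(i)] for every $c>c_*$,
\[
\lim_{t\to+\infty}\ \sup_{|j|\geq ct,\ x\in[0,1]}\left(v_j(t,x),\rho_j(t)\right)=(0,0);
\]
\item[(ii)] for every $c\in(0,c_*)$,
\[
\lim_{t\to+\infty}\ \inf_{|j|\leq ct,\ x\in[0,1]}\left(v_j(t,x),\rho_j(t)\right)=\left(\frac\beta\alpha,1\right).
\]
\end{itemize}
\end{theorem}

Throughout this section $U$ is the normalized form of this solution. By Proposition~\ref{proppos}, $0<U\leq1$ for $t>0$.

\subsection{Upper estimate}

For $A>0$, both $AE^{\lambda_*,\mu_*}$ and $AE^{\lambda_*,-\mu_*}$ are supersolutions, because $f(s)\leq f'(0)s$ for $s\geq0$. If $A$ is large, they lie above the compactly supported datum $U(0)$. Proposition~\ref{propCP} then gives a constant $C$ such that
\[
\forall t\geq0,~j\in\Z,\quad 0\leq U_j(t)\leq C\ee^{-\mu_*(|j|-c_*t)}.
\]
This proves (i).

\subsection{Lower estimate}

The following proposition moves a small lower bound to the right ($\sigma=1$) or to the left ($\sigma=-1$) with no loss of height.

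\begin{proposition}\label{propstep}
Let $c\in(0,c_*)$. There exist $T>0$ and $\epsilon_0\in(0,1)$ with the following property. Let $\epsilon\in(0,\epsilon_0]$, $t\geq0$, $m\in\Z$ and $\sigma\in\{-1,1\}$. If
\[
U_j(t)\geq\epsilon\quad\text{for all $j\in\Z$ such that}\quad cT\leq\sigma(m-j)\leq c_*T,
\]
then $U_m(t+T)\geq\epsilon$.
\end{proposition}

\begin{proof}
Take the exponents of Proposition~\ref{propexp}. Choose $K\geq1$ such that
\begin{equation}\label{K}
K^{-1}\ee^{\lambda t-\mu j}\leq E_j^{\lambda,\mu}(t)\leq K\ee^{\lambda t-\mu j}
\end{equation}
for the six pairs $(\lambda_1,\pm\mu_1)$, $(\lambda_2,\pm\mu_2)$ and $(\lambda_*,\pm\mu_*)$. For an integer $n\geq1$, set $T:=n/c_*$, $L:=(c_*-c)T$ and
\[
W:=K^{-1}E^{\lambda_2,\mu_2}-KE^{\lambda_*,\mu_*}-K\ee^{-(\mu_2-\mu_1)L}E^{\lambda_1,\mu_1}.
\]
The definitions of $\gamma$ and $\delta$ give $\lambda_1T-\mu_1n-(\mu_2-\mu_1)L=(\gamma-\delta)T$. Hence, by \eqref{K},
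\[
W_n(T)\geq K^{-2}\ee^{\gamma T}-K^2-K^2\ee^{(\gamma-\delta)T}.
\]
Since $\gamma>0$ and $\delta>0$, we can fix $n$ so large that $W_n(T)\geq1$. In the other direction, \eqref{K} gives
\[
W_j(t)\leq\ee^{\lambda_2t-\mu_2j}\left(1-\ee^{(\lambda_*-\lambda_2)t-(\mu_*-\mu_2)j}-\ee^{(\mu_2-\mu_1)(j-L)-(\lambda_2-\lambda_1)t}\right).
\]
The bracket is negative if $j<0$ and $t\geq0$, and also if $j>L$ and $t=0$. It follows that
\begin{equation}\label{Wup}
W_j(t)\leq\ee^{\lambda_2t}\quad\text{for all }t\geq0,~j\in\Z,\qquad W_j(0)\leq0\quad\text{for }j\notin[0,L].
\end{equation}
As $R(\lambda_2,\mu_2)<f'(0)$, there is $\theta\in(0,1)$ with $f(s)\geq R(\lambda_2,\mu_2)s$ on $[0,\theta]$. Put $\epsilon_0:=\theta\ee^{-\lambda_2T}$. By \eqref{Wup} and Proposition~\ref{propsub}, $\epsilon W$ is a subsolution on $[0,T]$, bounded from above, for every $\epsilon\in(0,\epsilon_0]$.

Let $\sigma=1$. After translating $U$, we may suppose that $t=0$ and $m=n$. The hypothesis then reads $U_j(0)\geq\epsilon$ for $0\leq j\leq L$. Since $U\geq0$, \eqref{Wup} shows that $\epsilon W(0)\leq U(0)$. Proposition~\ref{propCP} yields $U_n(T)\geq\epsilon W_n(T)\geq\epsilon$.

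For $\sigma=-1$, change the signs of $\mu_1$, $\mu_2$ and $\mu_*$ in the three exponentials. Their growth rates are unchanged, and the same estimates hold with $-j$ in place of $j$.
\end{proof}

\begin{proof}[Proof of item (ii) of Theorem~\ref{thm}]
Let $0<c'<c_*$; we prove (ii) for the speed $c'$. Fix $c\in(c',c_*)$, and let $T$ and $\epsilon_0$ be given by Proposition~\ref{propstep}.

\medskip\noindent\textbf{Step 1: a positive lower bound in a cone.} By positivity and continuity, there is $\epsilon\in(0,\epsilon_0]$ such that
\begin{equation}\label{cone}
U_j(t)\geq\epsilon\quad\text{for all }|j|\leq ct+c_*T
\end{equation}
whenever $t\in[1,1+T]$. Suppose that \eqref{cone} holds at some time $t$, and let $0\leq m\leq c(t+T)+c_*T$. Every $j$ with $cT\leq m-j\leq c_*T$ satisfies $-c_*T\leq j\leq ct+c_*T$. Proposition~\ref{propstep} therefore gives $U_m(t+T)\geq\epsilon$. Negative $m$ are treated in the same way with $\sigma=-1$. So \eqref{cone} holds at time $t+T$, and by induction it holds for all $t\geq1$.

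\medskip\noindent\textbf{Step 2: from $\epsilon$ to $1$.} Fix $\theta\in(\epsilon,1)$. By (H) and \eqref{mu0}, we can choose $\lambda>0$ so small that
\[
\theta\leq V_{\lambda,0}\leq1\qquad\text{and}\qquad 0<R(\lambda,0)\leq\inf_{0<s\leq\theta}\frac{f(s)}{s}\leq f'(0).
\]
Define $\tau>0$ by $\epsilon\ee^{\lambda\tau}=\theta$, and set
\[
W:=\epsilon E^{\lambda,0}-\eta\left(E^{\lambda_*,\mu_*}+E^{\lambda_*,-\mu_*}\right).
\]
Since $\epsilon E^{\lambda,0}_0(\tau)\geq\theta^2$, we can fix $\eta>0$ so small that $W_0(\tau)\geq\theta^3$. We have $W\leq\theta$ on $[0,\tau]\times\Z$, so $W$ is a subsolution on $[0,\tau]$ by Proposition~\ref{propsub}. Moreover $W(0)\leq\epsilon$, and there is $N$ such that $W_j(0)\leq0$ for $|j|>N$.

Let $t$ be so large that $t-\tau\geq1$ and $c't+N\leq c(t-\tau)$, and let $|m|\leq c't$. By \eqref{cone}, $U_{m+j}(t-\tau)\geq W_j(0)$ for all $j\in\Z$. Proposition~\ref{propCP} gives
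\[
1\geq U_m(t)\geq W_0(\tau)\geq\theta^3.
\]
As $\theta$ can be taken arbitrarily close to $1$ and $v_j=\frac\beta\alpha u_j$, this proves (ii).
\end{proof}

\section{Discussion}

\paragraph{Summary of the argument.} Apart from comparison and positivity, the proof rests on the choice of exponents in Proposition~\ref{propexp}. The inequality $\gamma>0$ makes the middle exponential grow along the ray $j=c_*t$, where the critical one is constant. The inequality $\delta>0$ keeps the flat exponential negligible at the end of the step, although it is large enough to cancel the initial tail beyond $j=L$. Only the first derivative of $\mu(\lambda)$ at $\lambda_*$ is used. We need not know whether the minimum in \eqref{cstar} is unique or nondegenerate, nor how $c_*$ varies with $f'(0)$.

\paragraph{Role of the roads.} In Section~\ref{secAS}, the road profiles enter only through the two-sided bounds \eqref{K} and the limit $V_{\lambda,0}\to1$. This is why no analysis along the roads is required. It suggests using the same argument for other order-preserving periodic models with positive exponential solutions, such as the variants proposed in \cite[Section 7]{FRZ}. We have not carried this out.

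\appendix

\section{Comparison principles}\label{app}

\begin{proof}[Proof of Proposition~\ref{propCP}]
Write $\underline U_j-\overline U_j=(w_j,z_j)$, and let $\kappa$ be a Lipschitz constant of $f$. For $\eta>0$, set
\[
b_j(t):=\eta\,\ee^{Mt}\cosh j,\qquad M:=\kappa+10\beta,
\]
and note that $b_{j\pm1}<3b_j$. We claim that $w_j<3b_j$ and $z_j<b_j$ on $[0,T]$ for all $j$. Letting $\eta\to0$ then proves the proposition.

These inequalities hold at $t=0$. They also hold on all of $[0,T]$ when $|j|$ is large, because $w$ and $z$ are bounded from above. If the claim fails, there is thus a first time $t_0\in(0,T]$ at which one of them becomes an equality, while all of them still hold in the weak sense. We evaluate everything at $t_0$.
\begin{itemize}
\item If $w_j=3b_j$ at some $x\in(0,1)$, then $\partial_tw_j\geq3Mb_j>0\geq d\partial_x^2w_j$ at this point. This contradicts $\partial_tw_j\leq d\partial_x^2w_j$.
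\item If $w_j=3b_j$ at $x=0$ or $x=1$, the outward derivative of $w_j$ there is nonnegative. The boundary inequality gives $3b_j\leq z_j\leq b_j$ in the first case and $3b_j\leq z_{j+1}\leq b_{j+1}$ in the second. Both are false.
\item If $z_j=b_j$, the city inequality gives $Mb_j\leq z_j'\leq\kappa b_j+\beta(3b_j+3b_{j-1}-2b_j)<Mb_j$, which is false as well.\qedhere
\end{itemize}
\end{proof}

For positivity we use the strong maximum principle and the Hopf lemma for the heat equation \cite[Chapter 3]{PW}, in the following form. Let $u\geq0$ solve $\partial_tu=d\partial_x^2u$ in $(0,+\infty)\times(0,1)$, with the regularity of Section~\ref{secCP}, and let $u(t_0,x_0)=0$ for some $t_0>0$ and $x_0\in[0,1]$. Then either $u\equiv0$ on $[0,t_0]\times[0,1]$, or $x_0\in\{0,1\}$ and the outward derivative of $u$ at $(t_0,x_0)$ is negative.

\begin{proof}[Proof of Proposition~\ref{proppos}]
Comparison with the solutions $0$ and $1$ gives $0\leq U\leq1$, and hence $f(\rho_j)\geq0$. Fix $t_0>0$.

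Suppose that $u_j(t_0,\cdot)$ vanishes somewhere. At a zero on the boundary, \eqref{road} makes the outward derivative nonnegative. So $u_j\equiv0$ on $[0,t_0]\times[0,1]$, and \eqref{road} then gives $\rho_j(t_0)=\rho_{j+1}(t_0)=0$.

Suppose that $\rho_j(t_0)=0$. By \eqref{city},
\[
\left(\ee^{2\beta t}\rho_j\right)'\geq\beta\ee^{2\beta t}\left(u_j(t,0)+u_{j-1}(t,1)\right)\geq0.
\]
So $\rho_j\equiv0$ on $[0,t_0]$, and $u_j(t_0,0)=u_{j-1}(t_0,1)=0$.

A single zero at time $t_0$ thus passes from each road to the adjacent cities and from each city to the adjacent roads. It forces $U\equiv0$ on $[0,t_0]\times\Z$, contrary to $U(0)\not\equiv0$.
\end{proof}

\end{document}
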